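\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\def\R{\mathbb R}
\def\SG{\mathbf{SG}}
\def\T{\mathcal T}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\DeclareMathOperator{\op}{op}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jxi}{\langle \xi\rangle}
\newcommand{\jD}{\langle D\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[$p$-evolution equations on $\R^n$ in Gelfand-Shilov spaces]{The Cauchy problem for $p$-evolution equations on $\R^n$ with data in Gelfand-Shilov spaces: sharp thresholds and smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We treat evolution operators of any order $p\ge2$ in any space dimension, with a real dispersive principal part and complex lower order terms whose imaginary part decays only like $\jx^{-\sigma}$, $0<\sigma<1$. For data decaying like $e^{-\rho\jx^{1-\sigma}}$, $\rho$ large, we construct a solution which keeps the Gevrey regularity of the data and grows at most like $e^{\rho\jx^{1-\sigma}}$. Both exponents are optimal. We also prove that the decay of the data produces Gevrey regularity, and we decide the well-posedness in Gelfand-Shilov spaces at the critical indices.
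\end{abstract}

\maketitle

\section{Introduction and main results}

Given $T>0$, $n\ge 1$ and $p\ge2$, we study the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}Pu(t,x)=f(t,x),\\ u(0,x)=g(x),\end{cases}\qquad (t,x)\in[0,T]\times\R^n,
\end{equation}
for the $p$-evolution operator
\begin{equation}\label{P}
P=D_t+a(t,D_x)+b(t,x,D_x),\qquad D=-i\partial .
\end{equation}
The symbol $a$ is real valued of order $p$, and $b$ is complex valued of order $p-1$. Suppose that the imaginary parts of the coefficients of order $p-1$ decay like $\jx^{-\sigma}$. For $\sigma\geq1$, under suitable conditions on the other terms, \eqref{CP} is well-posed in $L^2$ or in $H^\infty$; see \cite{KB} for $p=2$ and \cite{ABZ} for $n=1$. This paper concerns the range $0<\sigma<1$, where an infinite loss of regularity or of decay occurs. The relevant indices are
\[
s_*=\frac1{1-\sigma},\qquad \theta_*=\frac{1}{(p-1)(1-\sigma)} .
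\]
For $m,\rho\in\R^2$ and $s,\theta>1$, let $H^m_{\rho;s,\theta}$ be the space of ultradistributions with finite norm
\[
\|u\|_{H^m_{\rho;s,\theta}}=\big\|\jx^{m_2}\jD^{m_1}e^{\rho_2\jx^{1/s}}e^{\rho_1\jD^{1/\theta}}u\big\|_{L^2(\R^n)} .
\]
We write $H^m$ when $\rho=0$. The union and the intersection of these spaces over $\rho_1,\rho_2>0$ are the Gelfand-Shilov spaces $\mathcal S^\theta_s$ and $\Sigma^\theta_s$.

Our starting point is the main theorem of Arias Junior, Ascanelli and Cappiello \cite{AAC}. It concerns $n=1$, $p=3$ and coefficients of Gevrey order $s_0$. If $s_0\le s<s_*$, $\theta>s_0$ and $\rho_2>0$, it gives for data in $H^m_{\rho;s,\theta}$ a solution in $H^m_{(\rho_1,-\tilde\delta);s,\theta}$ for every $\tilde\delta>0$. Uniqueness in that space and the case $n>1$ are left open there. The case $p=2$ had been treated in \cite{AC}, see also \cite{ACR}.

Later work on general $p$ has been confined to $n=1$. Gevrey well-posedness holds for $\theta<\theta_*$, see \cite{AACgev} for $p=3$ and \cite{AACM} for all $p$, and it fails in general for $\theta>\theta_*$, see \cite{AACnec,Dr}. Cappiello and Machado \cite{CM} proved well-posedness in $\mathcal S^\theta_s(\R)$ for $(p-1)\theta<\min\{s,s_*\}$, gave counterexamples when the opposite strict inequality holds, and left the case of equality open. These positive results require $\sigma>(p-2)/(p-1)$. For $p=2$ the same question is studied on $\R^n$ in \cite{A}. We know of no existence result in these classes when $n>1$ and $p>2$, nor when $p>3$ and $\theta>\theta_*$.

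To state our results, call \emph{weight} a finite sum of terms $c\jx^k\jxi^l$ with $c>0$, $k,l\in\R$. For a weight $\omega$, the class $\SG(\omega)$ consists of the symbols $q$ such that
\[
|\partial_\xi^\alpha\partial_x^\beta q(x,\xi)|\le C_{\alpha\beta}\,\omega(x,\xi)\jxi^{-|\alpha|}\jx^{-|\beta|},
\]
and $\SG_d(\omega)$ is the subclass where $C_{\alpha\beta}=C^{|\alpha+\beta|+1}(\alpha!\beta!)^d$. Symbols depending on $t$ are always continuous in $t$ for fixed $(x,\xi)$ and satisfy their estimates uniformly on $[0,T]$. We fix $d>1$ and $\sigma\in(0,1)$, and we use the following assumptions.
\begin{itemize}
\item[(A)] $a=a(t,\xi)\in\SG_d(\jxi^p)$ is real valued. There are $c_a>0$, $R_a\ge1$ and, for each $|\xi|\ge R_a$, a unit vector $\mathbf e(\xi)$ such that
\[
\mathbf e(\xi)\cdot\nabla_\xi a(t,\xi)\ge c_a|\xi|^{p-1}\qquad\text{for all }t\in[0,T].
\]
\item[(B)] $b\in\SG_d(\jxi^{p-1}+\jxi\jx^{1-\sigma})$ and
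\[
\Im b\le C_b\big(\jxi^{p-1}\jx^{-\sigma}+\jx^{1-\sigma}\big).
\]
\item[(B$'$)] $b\in\SG_d(\jxi^{p-1})$ and
\[
\Im b\le C_b\big(\jxi^{p-1}\jx^{-\sigma}+\jxi^{(p-1)(1-\sigma)}\big).
\]
\end{itemize}
Condition (B$'$) implies (B). If $n=1$, or if $a$ does not depend on $t$, the inequality in (A) just says that $|\nabla_\xi a|\ge c_a|\xi|^{p-1}$. Thus $|\xi|^4$ and the Zakharov-Kuznetsov symbol $\xi_1|\xi|^2$ are allowed. The equation in \eqref{CP} is understood in the dual of $\Sigma^{d'}_{d'}$, with $d'>d$ close to $d$.

\begin{theorem}\label{thm1}
Assume {\rm(A)}, {\rm(B)} and $d<s_*$. There is $\rho_*>0$, depending only on $P$, $T$ and $\sigma$, with the following property. Let $\theta>d$, $d<s\le s_*$, $m\in\R^2$, $\rho_1\in\R$ and $\rho_2>0$, with $\rho_2\ge\rho_*$ if $s=s_*$.
\begin{itemize}
\item[(i)] For $g\in H^m_{\rho;s,\theta}$ and $f\in C([0,T];H^m_{\rho;s,\theta})$, problem \eqref{CP} has a solution $u\in C([0,T];H^m_{(\rho_1,-\rho_2);s,\theta})$ with
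\begin{equation}\label{energy}
\|u(t)\|_{H^m_{(\rho_1,-\rho_2);s,\theta}}\le C\Big(\|g\|_{H^m_{\rho;s,\theta}}+\int_0^t\|f(\tau)\|_{H^m_{\rho;s,\theta}}d\tau\Big).
\end{equation}
\item[(ii)] Let $f=0$ and $(p-1)\theta\ge s$. For some $\ell>0$, and for every $\ell>0$ if $(p-1)\theta>s$, problem \eqref{CP} has a solution with
\[
\|u(t)\|_{H^m_{(\rho_1+\ell t,-\rho_2);s,\theta}}\le C\|g\|_{H^m_{\rho;s,\theta}},\qquad t\in[0,T].
\]
\item[(iii)] If $s>(p-1)d$, then for every $\rho'\in\R^2$ problem \eqref{CP} has at most one solution in $C([0,T];H^m_{\rho';s,\theta})$.
\end{itemize}
\end{theorem}

When $\theta\le\theta_*$ and the coefficients do not grow, the loss can be moved from the decay to the regularity.

\begin{theorem}\label{thm2}
Assume {\rm(A)} and {\rm(B$'$)}, and let $d<\theta\le\theta_*$, $s\ge(p-1)\theta$. There is $C_*>0$ with the following property. Let $m,\rho\in\R^2$ and
\[
\ell>C_*\big(\mathbf 1_{\{\theta=\theta_*\}}+|\rho_2|\,\mathbf 1_{\{s=(p-1)\theta\}}\big).
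\]
For $g\in H^m_{\rho;s,\theta}$ and $f\in C([0,T];H^m_{\rho;s,\theta})$, problem \eqref{CP} has a unique solution $u\in C([0,T];H^m_{(\rho_1-\ell,\rho_2);s,\theta})$, and \eqref{energy} holds with the norm of $H^m_{(\rho_1-\ell,\rho_2);s,\theta}$ on the left. In particular \eqref{CP} is well-posed in $\Sigma^\theta_s$, and also in $\mathcal S^\theta_s$ if $\theta<\theta_*$.
\end{theorem}

The indices in these statements cannot be improved.

\begin{theorem}\label{thm3}
Let $p\ge2$ be an integer and $\bar\theta=\max\{1,\theta_*\}$. The operators
\[
P_\pm=e^{\pm\jx^{1-\sigma}}\circ\Big(D_t+\sum_{j=1}^nD_{x_j}^p\Big)\circ e^{\mp\jx^{1-\sigma}}
\]
satisfy {\rm(A)} and {\rm(B$'$)} for every $d>1$. Fix $T>0$.
\begin{itemize}
\item[(i)] There is $g\in\mathcal S^{\bar\theta}_{s_*}$ such that $P_-u=0$, $u(0)=g$ has no solution in $C([0,T];H^m_{\rho;s,\theta})$, whatever $m,\rho\in\R^2$, $s>1$, $\theta>\bar\theta$.
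\item[(ii)] There is $g\in\bigcap_{s>1}\mathcal S^{\bar\theta}_{s}$ such that $P_+u=0$, $u(0)=g$ has no solution in $C([0,T];H^m_{\rho;s,\theta})$, whatever $m,\rho\in\R^2$, $s>s_*$, $\theta>\bar\theta$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains the main theorem of \cite{AAC}. The operators considered there satisfy (A) and (B) with $n=1$, $p=3$ and any $d\in(s_0,\min\{\theta,s_*\})$. For $s<s_*$ and $\rho_2,\tilde\delta>0$ we have
\[
H^m_{\rho;s,\theta}\subset H^m_{(\rho_1,\rho_*);s_*,\theta},\qquad H^m_{(\rho_1,-\rho_*);s_*,\theta}\subset H^m_{(\rho_1,-\tilde\delta);s,\theta},
\]
because multiplication by a Schwartz function is bounded on $H^m$. So it suffices to apply (i) at the endpoint $s_*$. Theorem \ref{thm1} is stronger even for $n=1$, $p=3$:
\begin{itemize}
\item[-] the data may decay, and the solution grows, with the exponent $1-\sigma$; by Theorem \ref{thm3} neither exponent can be lowered, and the condition $\rho_2\ge\rho_*$ cannot be dropped;
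\item[-] the imaginary part of the first order coefficient may be $O(\jx^{1/2-\sigma})$ instead of $O(\jx^{-\sigma/2})$, and only an upper bound on $\Im b$ is needed;
\item[-] by (ii) with $\rho_1=0$, a decaying datum of finite regularity gives a solution which is Gevrey of order $\theta$ for $t>0$, if $\theta>d$ and $\theta\ge s/2$;
\item[-] by (iii), uniqueness holds in the class of growing solutions if $s>2d$.
\end{itemize}
Smoothing by exponential decay of the data is classical for Schr\"odinger and KdV equations, see \cite{Ka,Mi,Ta} and \cite{ACR}. Here it is obtained for all $p$ and $n$ in the presence of slowly decaying complex terms.
\end{remark}

\begin{remark}
For $\theta>d$, Theorems \ref{thm2} and \ref{thm3} settle the critical case of \cite{CM}, in every dimension. Well-posedness in $\mathcal S^\theta_s$ on $[0,T]$ holds if $(p-1)\theta=s<s_*$. It fails in general if $(p-1)\theta=s_*\le s$; for $n=1$ the operator $P_-$ belongs to the class of \cite{CM}. In $\Sigma^\theta_s$ it holds in both cases. The endpoint $\theta=d$, which is allowed in \cite{AACgev,AACM,CM}, is not covered here.
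\end{remark}

\begin{remark}
Let $p$ be an integer, $d<s_*$, $s,\theta>d$ and $f=0$. The three theorems give the exact threshold for existence. For all operators satisfying (A), (B$'$) and all $g\in\mathcal S^\theta_s$ there is a solution in some space $C([0,T];H^m_{(0,\rho_2);s',\theta})$ if and only if
\[
\min\{s,(p-1)\theta\}<\frac1{1-\sigma}.
\]
For $g\in\Sigma^\theta_s$ the condition is the same with $\le$ in place of $<$.
\end{remark}

Let us describe the strategy of the proof. As in \cite{KB,AC,AAC}, we conjugate $P$ by an operator of infinite order with symbol $e^{\Lambda}$. The papers \cite{AAC,AACM} correct the lower order terms one order at a time, by means of primitives in the single variable $x$. We instead compare the whole of $b$ with one weight $\omega$, and we construct $\Lambda$ so that
\[
\partial_t\Lambda+\nabla_\xi a\cdot\nabla_x\Lambda+\Im b\le-c\,\omega+C .
\]
All errors of the calculus turn out to be $o(\omega)$ at infinity in phase space. They are therefore absorbed at once, for any $p$ and $n$, and the Fefferman-Phong inequality is not needed. The inverse of the conjugating operator is found by truncating $\Lambda$, which replaces the Gevrey spectral invariance theorem of \cite{AAC}.

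Section \ref{sec2} fixes the functional setting and Section \ref{sec3} proves a composition formula. The change of variables is constructed and inverted in Section \ref{sec4}. The conjugation is performed in Section \ref{sec5}, and the energy estimate is derived in Section \ref{sec6}. Sections \ref{sec7} and \ref{sec8} contain the proofs of the theorems.

\section{Gelfand-Shilov spaces and operators of infinite order}\label{sec2}

\subsection{Spaces and notation}
A function $\varphi$ belongs to $\mathcal S^\theta_s$ (to $\Sigma^\theta_s$) if
\[
|\partial^\alpha\varphi(x)|\le CA^{|\alpha|}\alpha!^\theta e^{-\varepsilon\jx^{1/s}}
\]
for some (for all) $A,\varepsilon>0$. We have $\mathcal S^\theta_s\subset\Sigma^{\theta'}_{s'}$ for $\theta<\theta'$, $s<s'$, and $H^m_{\rho;s,\theta}\subset(\Sigma^\theta_s)'$; see \cite{AAC,NR}.

Until the end of Section \ref{sec7} we fix $\gamma<1/d$ not smaller than $1/s$, $1/\theta$ and $1-\sigma$. For Theorem \ref{thm1}(iii) we also require $\gamma\ge(p-1)/s$. We then fix $\mu\in(1,d]$ such that
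\begin{equation}\label{nu}
\gamma\nu<1,\qquad \nu:=d+\mu-1 .
\end{equation}
The test space $\T=\Sigma^{1/\gamma}_{1/\gamma}$ is a Fr\'echet-Montel space, invariant under the Fourier transform and dense in $\mathscr S$. We set
\[
X=\jx,\qquad Y=\jxi^{p-1},\qquad r=\jx+\jxi,\qquad h=\jx^{-1}\jxi^{-1}\le 2/r .
\]
For $z=(x,\xi)$ and $\delta=(\beta,\alpha)$ we write $\partial^\delta=\partial_x^\beta\partial_\xi^\alpha$ and $\langle z\rangle^{-\delta}=\jx^{-|\beta|}\jxi^{-|\alpha|}$.

Let $\chi:\R\to[0,1]$ belong to every Gevrey class of order greater than $1$, with $\chi=1$ on $(-\infty,1/4]$ and $\chi=0$ on $[1/2,\infty)$. The symbols $\chi_N=\chi(|x|/N)\chi(|\xi|/N)$, $N\ge1$, are bounded in $\SG_\mu(1)$.

\subsection{Pseudodifferential operators}
We write $\op(q)=q(x,D)$, and $q^w$ for the Weyl quantization. We use freely the calculus for the classes $\SG(\omega)$, which is the Weyl-H\"ormander calculus for the metric $\jx^{-2}dx^2+\jxi^{-2}d\xi^2$, see \cite[Chapter 18]{H} or \cite{NR}. Each step in its expansions gains a factor $h$.

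We say that $q_N\to q$ \emph{boundedly} if the sequence is bounded in $\SG(\omega)$ and converges pointwise. Then all derivatives converge locally uniformly. The operators converge strongly on $\mathscr S$, and strongly from $H^{m}$ to $H^{m-m'}$ if $\omega\le C\jxi^{m_1'}\jx^{m_2'}$. If $\omega\to0$ at infinity, they converge in norm on $L^2$. Conversely, by Ascoli's theorem, a bounded sequence of symbols converges boundedly as soon as the operators converge weakly on $\T$. We use this tacitly to obtain continuity in $t$.

\begin{lemma}\label{lem1}
Let $|\partial^\delta q|\le C^{|\delta|+1}\delta!^de^{Cr^\gamma}$. Then $\op(q)$ and its adjoint $\op(q)^*$ are continuous on $\T$ and on $\T'$. If $q_N\to q$ pointwise, with the same constant $C$, then $\op(q_N)\to\op(q)$ and $\op(q_N)^*\to\op(q)^*$ strongly on $\T$.
\end{lemma}

\begin{proof}
For $\varphi\in\T$ we have $\partial^\alpha\op(q)\varphi=(2\pi)^{-n}\int e^{ix\cdot\xi}[(i\xi+\partial_x)^\alpha q]\,\widehat\varphi\,d\xi$. Multiply by $x^\beta$ and integrate by parts. Since $\widehat\varphi\in\T$ and $d<1/\gamma$, we get for every $\varepsilon>0$
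\[
|x^\beta\partial^\alpha\op(q)\varphi|\le C_\varepsilon\varepsilon^{|\alpha+\beta|}(\alpha!\beta!)^{1/\gamma}e^{C\jx^\gamma},
\]
with $C_\varepsilon$ bounded by a seminorm of $\varphi$. Minimizing over $\beta$ gives the continuity on $\T$. The Fourier transform conjugates $\op(q)^*$ to an operator of the same type, and the statement on $\T'$ follows by duality. The last assertion follows from dominated convergence and the relative compactness of bounded sets of $\T$.
\end{proof}

Set $w_\rho=\rho_2\jx^{1/s}+\rho_1\jxi^{1/\theta}$. Then $\op(e^{w_\rho})$ is an automorphism of $\T$ with inverse $\op(e^{-w_\rho})^*$, and
\begin{equation}\label{norm}
\|u\|_{H^m_{\rho;s,\theta}}=\|\op(e^{w_\rho})u\|_{H^m}.
\end{equation}
In particular $\T$ is dense in $H^m_{\rho;s,\theta}$.

\begin{lemma}\label{lem2}
Let $\Lambda\in\SG_\mu(\lambda)$ be real, and let $e_k(\lambda)=\sum_{l\le k}\lambda^l/l!$. Then
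\begin{equation}\label{faa}
\big|\partial^{\delta'}\big(e^{-\Lambda}\partial^\delta e^\Lambda\big)\big|\le C^{|\delta+\delta'|+1}(\delta!\delta'!)^\mu\langle z\rangle^{-\delta-\delta'}e_{|\delta|}(\lambda).
\end{equation}
If moreover $\Lambda\le-c\lambda+C$ with $c>0$, then $e^\Lambda\in\SG_\mu(1)$.
\end{lemma}

\begin{proof}
For $\delta\ne0$, the formulas of Fa\`a di Bruno and Leibniz express the derivative in \eqref{faa} as
\[
\sum_{l=1}^{|\delta|}\frac1{l!}\sum_{\substack{\delta_1+\dots+\delta_l=\delta\\ \delta_i\neq0}}\ \sum_{\delta_1'+\dots+\delta_l'=\delta'}\delta!\,\delta'!\prod_{i=1}^l\frac{\partial^{\delta_i+\delta_i'}\Lambda}{\delta_i!\,\delta_i'!}.
\]
The inner sums have at most $C^{|\delta+\delta'|}$ terms, and $\prod_i(\delta_i!\delta_i'!)^{\mu-1}\le(\delta!\delta'!)^{\mu-1}$. This proves \eqref{faa}. For the last statement take $\delta'=0$ and use $e_k(\lambda)\le c^{-k}e^{c\lambda}$, valid for $0<c\le1$.
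\end{proof}

\section{Composition of $\SG$ operators with exponential symbols}\label{sec3}

The expansion below is the one which goes with the reverse operator in \cite{KN,AAC,AACM}. We prove it directly, in a form which allows two different exponents, both growing in $x$ and in $\xi$.

\begin{proposition}\label{prop1}
Let $\lambda$ be a weight with $1\le\lambda\le Cr^\gamma$. Let $\Lambda_1,\Lambda_2\in\SG_\mu(\lambda)$ be real, with $e^{\Lambda_1-\Lambda_2}\in\SG_\mu(1)$. Let $b_0\in\SG_d(\omega_0)$, and let $b_i\in\SG_\mu(\omega_i)$, $i=1,2$, be real. Put $\Omega=\omega_0\omega_1\omega_2$. Then
\[
\op(b_1e^{\Lambda_1})\op(b_0)\op(b_2e^{-\Lambda_2})^*=\op(q),
\]
where $q-\sum_{j<J}q_j\in\SG(\Omega(\lambda h)^J)$ for every $J\ge0$, and
\[
q_j=\sum_{|\alpha+\beta|=j}\frac1{\alpha!\beta!}\,\partial_\xi^\alpha\Big\{\partial_\xi^\beta(b_1e^{\Lambda_1})\,D_x^\beta b_0\,D_x^\alpha(b_2e^{-\Lambda_2})\Big\}.
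\]
The estimates are uniform when all the given symbols, including $e^{\Lambda_1-\Lambda_2}$, range over bounded sets.
\end{proposition}

\begin{proof}
We may assume that $b_0,b_1,b_2$ have compact support. Indeed, the general case follows by applying the uniform estimates to the $\chi_Nb_i$ and using Lemma \ref{lem1}. Since $q_0\in\SG(\Omega)$, we may also assume $J\ge1$. Fix a multi-index $\delta$. Constants may depend on $\delta$ and $J$.

\emph{Step 1: the terms $q_j$.} The expression in braces is the product of
\[
e^{\Lambda_1-\Lambda_2},\qquad e^{-\Lambda_1}\partial_\xi^\beta(b_1e^{\Lambda_1}),\qquad D_x^\beta b_0,\qquad e^{\Lambda_2}D_x^\alpha(b_2e^{-\Lambda_2}).
\]
By \eqref{faa}, the last three factors contribute $\beta!^\mu$, $\beta!^d$ and $\alpha!^\mu$, and the derivative $\partial_\xi^\alpha$ contributes $\alpha!^d$. Since $e_k(\lambda)e_l(\lambda)\le2^{k+l}e_{k+l}(\lambda)$, we obtain
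\begin{equation}\label{qj}
|\partial^\delta q_j|\le C^{j+1}j!^{\nu}h^je_j(\lambda)\,\Omega\,\langle z\rangle^{-\delta}.
\end{equation}

\emph{Step 2: the region far from the critical point.} Write $\mathbf y=(y,y')$ and $\boldsymbol\eta=(\eta,\eta')$ for variables in $\R^{2n}$. Composing the three kernels gives
\begin{gather*}
\partial^\delta q(z)=(2\pi)^{-2n}\iint e^{-i\mathbf y\cdot\boldsymbol\eta}F\,d\mathbf y\,d\boldsymbol\eta,\\
F=\partial_z^\delta\big[(b_1e^{\Lambda_1})(x,\xi+\eta+\eta')\,b_0(x+y,\xi+\eta')\,(b_2e^{-\Lambda_2})(x+y',\xi+\eta')\big].
\end{gather*}
From now on $z$ is fixed. Let $A=\jx$ if $|\mathbf y|\le\jx/2$ and $A=1$ otherwise. Let $B=\jxi$ if $|\boldsymbol\eta|\le\jxi/2$ and $B=1$ otherwise. By \eqref{faa},
\begin{equation}\label{F}
|\partial_y^\beta\partial_{y'}^\alpha\partial_\eta^{\beta'}\partial_{\eta'}^{\alpha'}F|\le \frac{C^{|\alpha+\beta+\alpha'+\beta'|+1}(\beta!\alpha'!)^d(\alpha!\beta'!)^\mu}{A^{|\alpha+\beta|}B^{|\alpha'+\beta'|}}\,e^{C(r+|\mathbf y|+|\boldsymbol\eta|)^\gamma}.
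\end{equation}
Put $\psi_0=\chi(|\cdot|)$ and $\psi_k=\chi(2^{-k}|\cdot|)-\chi(2^{1-k}|\cdot|)$ for $k\geq1$. Split the integral by the partition of unity $\psi_k(\mathbf y/\jx)\psi_l(\boldsymbol\eta/\jxi)$, and set $A_k=2^k\jx$, $B_l=2^l\jxi$. For $(k,l)\ne(0,0)$ we integrate by parts $N$ times, as follows.
\begin{itemize}
\item[-] If $k\ge1$ and $l=0$, then $|\mathbf y|\ge A_k/8$, and we integrate in $\boldsymbol\eta$. This gains $(CN^d/(A_kB_0))^N$.
\item[-] If $k=0$ and $l\ge1$, we integrate in $\mathbf y$ and gain $(CN^d/(A_0B_l))^N$.
\item[-] If $k,l\ge1$, we integrate in $\boldsymbol\eta$ when $A_k\ge B_l$ and in $\mathbf y$ otherwise. This gains $(CN^d/\max\{A_k,B_l\})^N$.
\end{itemize}
Optimizing in $N$, each of these pieces is bounded by
\[
C(A_kB_l)^{2n}\exp\big(C(A_k+B_l)^\gamma-c(A_k+B_l)^{1/d}\big).
\]
As $\gamma<1/d$, their sum is $O(r^{-\infty})$.

\emph{Step 3: the piece $k=l=0$.} Let $\tilde F(\mathbf y,\boldsymbol\eta)=\psi_0(\mathbf y)\psi_0(\boldsymbol\eta)F(\jx\mathbf y,\jxi\boldsymbol\eta)$. By Parseval's formula this piece equals $[\exp(hD_{\mathbf y}\cdot\partial_{\boldsymbol\eta})\tilde F](0)$. Apply Taylor's formula of order $N$ to this unimodular Fourier multiplier. The main terms are $\partial^\delta q_j(z)$, $j<N$. The remainder is at most $Ch^N/N!$ times the $L^1$ norm of the Fourier transform of $(D_{\mathbf y}\cdot\partial_{\boldsymbol\eta})^N\tilde F$. In this operator $\partial_y$ is paired with $\partial_\eta$, and $\partial_{y'}$ with $\partial_{\eta'}$. Hence \eqref{F} bounds that norm by $C^{N+1}N!^{d+\mu}e^{Cr^\gamma}$. Therefore, for all $N\ge1$,
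\begin{equation}\label{rem}
\Big|\partial^\delta q-\sum_{j<N}\partial^\delta q_j\Big|\le C^{N+1}N!^\nu h^Ne^{Cr^\gamma}+O(r^{-\infty}),
\end{equation}
where the last term does not depend on $N$.

\emph{Step 4: choice of $N$.} For bounded $r$ take $N=J$. For large $r$ let $N$ be the integer part of $\varepsilon r^{1/\nu}$, with $\varepsilon$ small. The first term on the right of \eqref{rem} is then at most $Ce^{Cr^\gamma-N}$, which is $O(r^{-\infty})$ by \eqref{nu}.

It remains to sum \eqref{qj} over $J\le j<N$. From $e_j(\lambda)\le\tau^je^{\lambda/\tau}$ with $\tau=1+\lambda/j$ we get
\[
C^jj!^\nu h^je_j(\lambda)\le\tau_j^j,\qquad \tau_j:=C'(j^\nu+j^{\nu-1}\lambda)h .
\]
For $j<N$ we have $\tau_j\le C''(\varepsilon^\nu+r^{\gamma-1/\nu})\le1/2$, if $\varepsilon$ is small and $r$ is large. Also $\tau_j\le2C'j^\nu\lambda h$. Thus
\[
\sum_{J\le j<N}\tau_j^j\le\sum_{j\ge J}(2C'j^\nu\lambda h)^J2^{J-j}\le C(\lambda h)^J,
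\]
and the proof is complete.
\end{proof}

In particular, if $\Lambda_1,\Lambda_2\in\SG_\mu(r^\gamma)$ are real, then
\begin{equation}\label{comp}
e^{\Lambda_1-\Lambda_2}\in\SG_\mu(1)\ \Longrightarrow\ \op(e^{\Lambda_1})\op(e^{-\Lambda_2})^*\text{ is bounded on each }H^m.
\end{equation}
By \eqref{norm} and Lemma \ref{lem2}, it follows that $H^m_{\rho;s,\theta}$ decreases as $\rho_1$ or $\rho_2$ increases.

\section{The change of variables}\label{sec4}

\subsection{Definition and properties of $\Phi_\kappa$ and $\Psi_\kappa$}
Let $\mathcal L=\partial_t+\nabla_\xi a(t,\xi)\cdot\nabla_x$. For $\kappa\in(0,1)$ consider the weights
\[
\omega_\kappa=YX^{\kappa-1}+X^\kappa,\qquad\tilde\omega_\kappa=YX^{\kappa-1}+Y^\kappa .
\]
Both increase with $\kappa$. Distinguishing the cases $X\le Y$ and $X\ge Y$, we see that
\begin{equation}\label{Yk}
Y^\kappa\le\omega_\kappa .
\end{equation}
The inequalities in (B) and (B$'$) read $\Im b\le C_b\omega_{1-\sigma}$ and $\Im b\le C_b\tilde\omega_{1-\sigma}$.

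The function $G$ in the next proof is an escape function in the spirit of \cite{Doi,KB}. The cut-off at $X\sim Y$ and the terms linear in $t$ are suggested by \cite{KB,AAC,AACM}.

\begin{lemma}\label{lem3}
Assume {\rm(A)} and let $\kappa\in(0,1)$. There are real symbols $\Phi_\kappa\in\SG_\mu(X^\kappa)$ and $\Psi_\kappa\in\SG_\mu(Y^\kappa)$, affine in $t$ and independent of $\mu$, such that $\nabla_x\Psi_\kappa\in\SG(X^{\kappa-1})$ and
\[
\mathcal L\Phi_\kappa\le-\omega_\kappa+C,\qquad\mathcal L\Psi_\kappa\le-\tilde\omega_\kappa+C .
\]
\end{lemma}

\begin{proof}
The second derivatives of $a$ are $O(\jxi^{p-2})$. So there is a small $\varepsilon_0>0$ such that $\mathbf e(\xi_0)\cdot\nabla_\xi a(t,\xi)\ge cY$ whenever $|\xi_0|\ge R_a$ and $|\xi-\xi_0|\le\varepsilon_0|\xi_0|$. Choose points $\xi^j$ with $|\xi^j|\ge R_a$ such that the balls $B(\xi^j,\varepsilon_0|\xi^j|/4)$ cover $\{|\xi|\ge R_a\}$ and their doubles have bounded overlap. Then
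\[
\mathbf n(\xi)=\sum_j\chi\Big(\frac{|\xi-\xi^j|}{\varepsilon_0|\xi^j|}\Big)\mathbf e(\xi^j)
\]
belongs to $\SG_\mu(1)$, and $\mathbf n\cdot\nabla_\xi a\ge cY$ for $|\xi|\ge R_a$. For $\varepsilon>0$ define
\[
G=(x\cdot\mathbf n)\,\varrho^{\kappa-1},\qquad\varrho=\big(\varepsilon^2X^2+(x\cdot\mathbf n)^2\big)^{1/2}.
\]
Since $\varrho$ is comparable with $X$, we have $G\in\SG_\mu(X^\kappa)$. Put $\mathbf a=\nabla_\xi a$. For $|\xi|\ge R_a$,
\begin{align*}
\varrho^{1-\kappa}\,\mathbf a\cdot\nabla_xG&=\mathbf a\cdot\mathbf n\Big(1-(1-\kappa)\frac{(x\cdot\mathbf n)^2}{\varrho^2}\Big)-(1-\kappa)\frac{\varepsilon^2(x\cdot\mathbf n)(x\cdot\mathbf a)}{\varrho^2}\\
&\ge\kappa\,\mathbf a\cdot\mathbf n-\frac\varepsilon2|\mathbf a| .
\end{align*}
For $|\xi|\le R_a$ the function $\mathbf a\cdot\nabla_xG$ is bounded. Fixing $\varepsilon$ small, we get $\mathcal LG\ge c_1YX^{\kappa-1}-C$ everywhere, with $c_1>0$.

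Now $\mathcal L(tX^\kappa)\ge X^\kappa-CTYX^{\kappa-1}$. Hence, for $\varepsilon'$ small, a positive multiple of $-G-\varepsilon'tX^\kappa$ serves as $\Phi_\kappa$.

The symbol $\chi(X/Y)G$ belongs to $\SG_\mu(X^\kappa)\cap\SG_\mu(Y^\kappa)$ and equals $G$ where $X\le Y/4$. Where $X\ge Y/4$, both $\mathcal L(\chi(X/Y)G)$ and $YX^{\kappa-1}$ are $O(Y^\kappa)$. Hence, for $K$ large, a positive multiple of $-\chi(X/Y)G-KtY^\kappa$ serves as $\Psi_\kappa$.
\end{proof}

We fix constants $C_\kappa$ such that $|\Phi_\kappa|\le C_\kappa X^\kappa$ and $|\Psi_\kappa|\le C_\kappa Y^\kappa$.

\subsection{Invertibility of $\op(e^\Lambda)$}
Let $\lambda$ be as in Proposition \ref{prop1}, and let $\Lambda\in\SG_\mu(\lambda)$ be real and affine in $t$. Set
\[
W=\op(e^\Lambda),\qquad V=\op(e^{-\Lambda})^*,\qquad WV=I+R .
\]
By Proposition \ref{prop1}, $R$ has symbol in $\SG(\lambda h)$.

\begin{proposition}\label{prop2}
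Replace $\Lambda$ by $(1-\chi_L)\Lambda$ with $L$ large enough. Then $I+R$ is invertible on $L^2$, and $(I+R)^{-1}-I$ has symbol in $\SG(\lambda h)$. Moreover, the identity
\begin{equation}\label{inv}
u=V(I+R)^{-1}Wu
\end{equation}
holds for $u\in\T$, and for $u=\op(b_0)\op(b_2e^{-\Lambda})^*v$ with $v\in\mathscr S'$ and $b_0,b_2$ as in Proposition \ref{prop1}.
\end{proposition}

\begin{proof}
For $1\le N\le\infty$ let $\Lambda_N=\chi_N(1-\chi_L)\Lambda$, where $\chi_\infty=1$, and define $W_N,V_N,R_N$ accordingly. The $\Lambda_N$ are bounded in $\SG_\mu(\lambda)$. So the symbols of $R_N$ are bounded in $\SG(\lambda h)$, uniformly in $L,N,t$. Along any sequence of parameters $(L,N,t)$ with $L\to\infty$, Lemma \ref{lem1} gives $W_NV_N\to I$ on $\T$. Since $\lambda h\to0$ at infinity, $\|R_N\|_{L^2\to L^2}\to0$ along the sequence. We can therefore fix $L$ so that $\|R_N\|_{L^2\to L^2}\le1/2$ for all $N$ and $t$. Next,
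\[
(I+R_N)^{-1}=\sum_{j<2k}(-R_N)^j+R_N^k(I+R_N)^{-1}R_N^k .
\]
As $\lambda h\le Ch^{1-\gamma}$, the last term maps $H^{(-l,-l)}$ to $H^{(l,l)}$ with $l=k(1-\gamma)$. So any given Schwartz seminorm of its kernel is bounded when $k$ is large. This shows that the symbols of $(I+R_N)^{-1}-I$ are bounded in $\SG(\lambda h)$. Moreover $R_N\to R$ in norm on $L^2$ as $N\to\infty$.

For finite $N$, the symbol of $W_N-I$ has compact support, so $W_N$ is Fredholm of index $0$ on $L^2$. It is onto, because $W_NV_N$ is invertible. Hence it is bijective, and
\begin{equation}\label{invN}
u=V_N(I+R_N)^{-1}W_Nu,\qquad u\in L^2 .
\end{equation}
If $v_N\to v$ in $L^2$, then $V_Nv_N\to Vv$ weakly in $\T'$, by Lemma \ref{lem1}. For $u\in\T$ we have $W_Nu\to Wu$ in $\T$, so \eqref{invN} gives \eqref{inv} in the limit.

In the second case let first $v\in\mathscr S$, and apply \eqref{invN} to $u_N=\op(b_0)\op(b_2e^{-\Lambda_N})^*v\in\mathscr S$. We have $u_N\to u$ weakly in $\T'$. By Proposition \ref{prop1}, the symbols of $W_N\op(b_0)\op(b_2e^{-\Lambda_N})^*$ converge boundedly, so $W_Nu_N\to Wu$ in $\mathscr S$. This gives \eqref{inv} again. Both sides are weakly continuous in $v$ from $\mathscr S'$ to $\T'$, so the identity extends to $v\in\mathscr S'$.
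\end{proof}

\section{Conjugation of the operator $iP$}\label{sec5}

Let $\omega_b$ be the weight of $b$. It is $Y+\jxi X^{1-\sigma}$ under (B), and $Y$ under (B$'$).

\begin{definition}
Let $\kappa,\kappa'\in(0,\gamma]$ and $\lambda=X^\kappa+\jxi^{\kappa'}$. A real symbol $\Lambda\in\SG_\mu(\lambda)$, affine in $t$, is \emph{admissible} if there is a weight $\omega\ge\max\{1,YX^{\kappa-1}\}$ such that
\begin{gather}
\nabla_x\Lambda\in\SG(X^{\kappa-1}),\qquad\partial_t\Lambda\in\SG_\mu(\omega),\label{ad1}\\
\omega_b\lambda h=o(\omega)\quad\text{as }|x|+|\xi|\to\infty,\label{ad2}\\
\mathcal L\Lambda+\Im b\le-c\,\omega+C\quad\text{for some }c,C>0.\label{ad3}
\end{gather}
\end{definition}

These conditions are preserved when $\Lambda$ is replaced by $(1-\chi_L)\Lambda$, and so are conditions of the form $e^{\pm(\Lambda-w)}\in\SG_\mu(1)$. Thus we may assume that Proposition \ref{prop2} applies to $\Lambda$. Put
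\[
\omega'=(\omega+\omega_b)\lambda h,\qquad\text{so that }\ \omega'=o(\omega).
\]
We write $\equiv$ for equality modulo operators with symbol in $\SG(\omega')$. We now conjugate the three terms of $iP$ by means of Proposition \ref{prop1}.

\medskip
\noindent$\bullet$ \emph{Conjugation of $\partial_t$.} We have $W\circ\partial_t\circ V=(I+R)\partial_t+W(\partial_tV)$, and
\[
W(\partial_tV)=-W\op\big((\partial_t\Lambda)e^{-\Lambda}\big)^*\equiv-\op(\partial_t\Lambda).
\]

\noindent$\bullet$ \emph{Conjugation of $ia(t,D)$.} Let $Q_\alpha=e^\Lambda D_x^\alpha e^{-\Lambda}$. By \eqref{ad1}, $Q_\alpha\in\SG(X^{(\kappa-1)|\alpha|})$. Since $a$ does not depend on $x$, the symbol of $Wa(t,D)V-WVa(t,D)$ equals
\[
\sum_{1\le|\alpha|<J}\frac1{\alpha!}\big(\partial_\xi^\alpha(aQ_\alpha)-a\,\partial_\xi^\alpha Q_\alpha\big)
\]
modulo $\SG(\jxi^p(\lambda h)^J)$. This class is contained in $\SG(\omega')$ for $J$ large. The terms with $|\alpha|=1$ add up to $i\nabla_\xi a\cdot\nabla_x\Lambda$. The others lie in $\SG(\jxi^{p-2}X^{2\kappa-2})\subset\SG(\omega\lambda h)$. Therefore
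\[
W\,ia(t,D)\,V\equiv(I+R)\,ia(t,D)-\op(\nabla_\xi a\cdot\nabla_x\Lambda).
\]

\noindent$\bullet$ \emph{Conjugation of $ib(t,x,D)$.} The expansion with $J=1$ gives
\[
W\op(ib)V\equiv\op(i\Re b-\Im b).
\]

\medskip
Multiplication by $(I+R)^{-1}$ changes an operator with symbol in $\SG(\omega+\omega_b)$ only by one with symbol in $\SG(\omega')$. Collecting the terms, we obtain
\begin{equation}\label{conj}
\begin{gathered}
(I+R)^{-1}W(iP)V=\partial_t+\mathcal A(t),\\
\mathcal A(t)\equiv ia(t,D)+\op\big(i\Re b-\mathcal L\Lambda-\Im b\big).
\end{gathered}
\end{equation}

\section{Lower bounds and the energy estimate}\label{sec6}

We use two standard forms of G{\aa}rding's inequality. In both, $q$ is real and the bounds are uniform on bounded sets of symbols.
\begin{itemize}
\item[(G1)] If $0\le q\in\SG(\omega_1)$, then $q^w\ge \tilde q^{\,w}$ on $\mathscr S$ for some real $\tilde q\in\SG(\omega_1h)$.
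\item[(G2)] If $\omega\geq1$, $q\in\SG(\omega)$ and $q\ge c\,\omega-C$, then $q^w\ge-C'$ on $\mathscr S$.
\end{itemize}
The sharp G{\aa}rding inequality \cite[Theorem 18.6.7]{H} says that nonnegative symbols in $\SG(h^{-1})$ give operators bounded from below. For (G1), apply it to $q/(\omega_1h)$ and multiply on both sides by $((\omega_1h)^{1/2})^w$. For (G2), start from $(q+C)^{1/2}$ and correct it finitely many times, until its square in the Weyl calculus differs from $q+C$ by an element of $\SG(1)$.

\begin{proposition}\label{prop3}
Let $\Lambda$ be admissible and $m\in\R^2$. For $v_0\in H^m$ and $F\in C([0,T];H^m)$, the problem $\partial_tv+\mathcal Av=F$, $v(0)=v_0$ has a unique solution $v\in C([0,T];H^m)$, and
\begin{equation}\label{ev}
\|v(t)\|_{H^m}\le C\Big(\|v_0\|_{H^m}+\int_0^t\|F(\tau)\|_{H^m}d\tau\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi=\jx_K^{m_2}\jD^{m_1}$, where $\jx_K^2=K^2+|x|^2$ and $K\ge1$. Then $\|\Pi v\|_{L^2}$ is an equivalent norm on $H^m$, and
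\[
\Pi\mathcal A\Pi^{-1}\equiv\mathcal A-\op\big(m_2\jx_K^{-2}\,x\cdot\nabla_\xi a\big).
\]
The last symbol lies in $\SG(\omega)$ and is bounded by $C|m_2|K^{-\kappa}YX^{\kappa-1}$. We fix $K$ so that this is at most $c\,\omega/2$, with $c$ as in \eqref{ad3}. By \eqref{conj}, the Hermitian part of $\Pi\mathcal A\Pi^{-1}$ is then $(q_1+q_2)^w$, with real symbols such that
\[
q_1\in\SG(\omega+\omega_b),\qquad q_1\ge\tfrac c2\,\omega-C,\qquad q_2\in\SG(\omega').
\]
Applying (G1) to $q_1-\frac c2\omega+C$, we get
\[
(q_1+q_2)^w\ge\big(\tfrac c2\,\omega-C+q_3\big)^w,\qquad q_3\in\SG(\omega').
\]
Since $\omega'=o(\omega)$, (G2) applies to the right-hand side. Hence
\[
\Re(\Pi\mathcal A\Pi^{-1}v,v)_{L^2}\ge-C\|v\|_{L^2}^2,\qquad v\in\mathscr S,\ t\in[0,T].
\]
The adjoint of $\Pi\mathcal A\Pi^{-1}$ satisfies the same bound. Gronwall's lemma now gives \eqref{ev} for regular $v$, and the analogous backward estimate for $-\partial_t+\mathcal A^*$ in $H^{-m}$. Both hold for every $m$.

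We conclude as in the proof of \cite[Theorem 23.1.2]{H}. The backward estimate and the Hahn-Banach theorem give a solution for Schwartz data, which lies in $C^1([0,T];\mathscr S)$. General data are reached by density and \eqref{ev}. Uniqueness follows from \eqref{ev} with a lower $m$.
\end{proof}

We now go back to $P$. Below, $\rho^\pm(t)\in\R^2$ are affine functions of $t$, and $w^\pm=w_{\rho^\pm(t)}$.

\begin{proposition}\label{prop4}
Let $\Lambda$ be admissible, with $e^{\Lambda-w^+}\in\SG_\mu(1)$.
\begin{itemize}
\item[(i)] Suppose also that $e^{w^--\Lambda}\in\SG_\mu(1)$. If $\op(e^{w^+(0)})g\in H^m$ and $\op(e^{w^+})f\in C([0,T];H^m)$, then \eqref{CP} has a solution $u$ such that $\op(e^{w^-})u\in C([0,T];H^m)$ and
\[
\|u(t)\|_{H^m_{\rho^-(t);s,\theta}}\le C\Big(\|g\|_{H^m_{\rho^+(0);s,\theta}}+\int_0^t\|f(\tau)\|_{H^m_{\rho^+(\tau);s,\theta}}d\tau\Big).
\]
\item[(ii)] If $\rho^+$ is constant, then \eqref{CP} has at most one solution in the space $C([0,T];H^m_{\rho^+;s,\theta})$.
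\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{norm} and \eqref{comp}, $W(t)$ is bounded from $H^m_{\rho^+(t);s,\theta}$ to $H^m$, uniformly in $t$. By density of $\T$, the identity \eqref{inv} holds on $H^m_{\rho^+(t);s,\theta}$.

(i) Let $v$ be given by Proposition \ref{prop3} with
\[
v_0=(I+R(0))^{-1}W(0)g,\qquad F=i(I+R)^{-1}Wf,
\]
and set $u=Vv$. Then $u(0)=g$ by \eqref{inv}. Each term of
\[
iPu=V\partial_tv+(\partial_tV)v+i\op(a+b)Vv
\]
is of the form allowed in Proposition \ref{prop2}. So \eqref{inv} and \eqref{conj} give
\[
iPu=V(I+R)^{-1}W(iP)Vv=VF=if .
\]
Finally, $\op(e^{w^-})V$ is bounded on $H^m$ by \eqref{comp}, and it is strongly continuous in $t$. The estimate follows from \eqref{ev}.

(ii) Let $u$ be in the given space, with $Pu=0$ and $u(0)=0$. Put $v=(I+R)^{-1}Wu\in C([0,T];H^m)$, so that $u=Vv$. We have
\[
\partial_t(Wu)=(\partial_tW)Vv-iW\op(a+b)Vv,\qquad\partial_tR=(\partial_tW)V+W(\partial_tV).
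\]
By Proposition \ref{prop1}, the operators on the right-hand sides are continuous families of finite order. Hence $v\in C^1([0,T];H^{m'})$ for some $m'$, and \eqref{conj} gives $\partial_tv+\mathcal Av=0$, $v(0)=0$. Thus $v=0$ and $u=0$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec7}

It remains to choose $\Lambda$. Throughout this section $\kappa_0=1-\sigma$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\kappa=1/s\ge\kappa_0$. We use $\omega=\omega_\kappa=X^{\kappa-1}(X+Y)$. Condition \eqref{ad2} holds for every $\kappa'<1$, since
\begin{align*}
\frac{\omega_b\lambda h}{\omega_\kappa}&=\frac{(Y\jxi^{-1}+X^{\kappa_0})(1+X^{-\kappa}\jxi^{\kappa'})}{X+Y}\\
&\le\frac{2Y\jxi^{\kappa'-1}+X^{\kappa_0}+\jxi^{\kappa'}}{X+Y}\longrightarrow0 .
\end{align*}

(i), (ii). Set $\rho_*=C_bC_{\kappa_0}+1$ and choose $\varepsilon>0$ with $\varepsilon C_\kappa\le\frac12\min\{1,\rho_2\}$. Define
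\[
\Theta=C_b\Phi_{\kappa_0}+\varepsilon\Phi_\kappa,\qquad\Lambda=\Theta+(\rho_1+\ell t)\jxi^{1/\theta}.
\]
By Lemma \ref{lem3} and (B),
\[
\mathcal L\Lambda+\Im b\le-\varepsilon\omega_\kappa+\ell\jxi^{1/\theta}+C .
\]
For (i) take $\ell=0$. For (ii) we have $\jxi^{1/\theta}\le Y^\kappa$. We take $\ell=\varepsilon/2$ if $(p-1)\theta=s$, and any $\ell>0$ if $(p-1)\theta>s$. In all cases \eqref{Yk} gives $\ell\jxi^{1/\theta}\le\frac\varepsilon2\omega_\kappa+C$ and $\partial_t\Lambda\in\SG_\mu(\omega_\kappa)$. So $\Lambda$ is admissible, with $\kappa'=1/\theta$.

Next, $\Theta\in\SG_\mu(X^\kappa)$ and $|\Theta|\le(\rho_2-c)X^\kappa+C$ for some $c>0$. For $s<s_*$ this holds because $X^{\kappa_0}=o(X^\kappa)$, and for $s=s_*$ because $\rho_2\ge\rho_*$. Let $\rho^\pm(t)=(\rho_1+\ell t,\pm\rho_2)$. By Lemma \ref{lem2}, the symbols
\[
e^{\Lambda-w^+}=e^{\Theta-\rho_2X^\kappa},\qquad e^{w^--\Lambda}=e^{-\Theta-\rho_2X^\kappa}
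\]
belong to $\SG_\mu(1)$. Proposition \ref{prop4}(i) gives both assertions.

(iii) Now $\kappa'=\max\{1/\theta,(p-1)/s\}\le\gamma$. Define
\[
\Lambda=w_{\rho'}-\big(1+(C_b+1)t\big)X^\kappa+M\Psi_\kappa-(MC_\kappa+1)Y^\kappa .
\]
There is $C_1$, independent of $M$, such that
\[
\mathcal L\Lambda+\Im b\le-(C_b+1)X^\kappa+C_1YX^{\kappa-1}-M\tilde\omega_\kappa+C_b\omega_\kappa+C .
\]
For $M=C_1+C_b+1$ the right-hand side is at most $-\omega_\kappa+C$. By \eqref{Yk}, $\partial_t\Lambda\in\SG_\mu(\omega_\kappa)$, so $\Lambda$ is admissible. Moreover $\Lambda-w_{\rho'}$ belongs to $\SG_\mu(X^\kappa+Y^\kappa)$ and is at most $-(X^\kappa+Y^\kappa)$. Lemma \ref{lem2} and Proposition \ref{prop4}(ii) conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\kappa=\max\{\kappa_0,1/s\}$, $\kappa'=1/\theta$ and $\omega=\tilde\omega_\kappa$. The assumptions on $\theta$ and $s$ say that $Y^\kappa\le\jxi^{1/\theta}$. We have
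\[
\omega_b\lambda h\le2\jxi^{1/\theta-1}YX^{\kappa-1}.
\]
This is at most $2\jxi^{1/\theta-1}\omega$, and it tends to $0$ as $|x|\to\infty$ with $\xi$ bounded. So \eqref{ad2} holds. Choose $C_1$ with $|\mathcal LX^{1/s}|\le C_1\tilde\omega_{1/s}$, and define
\[
\Theta=(C_b+\varepsilon)\Psi_{\kappa_0}+(C_1|\rho_2|+\varepsilon)\Psi_{1/s},\qquad\Lambda=\Theta+w_{(\rho_1-\ell/2,\rho_2)} .
\]
By Lemma \ref{lem3} and (B$'$), $\mathcal L\Lambda+\Im b\le-\varepsilon\tilde\omega_\kappa+C$. Hence $\Lambda$ is admissible for each $\varepsilon>0$.

The function $Y^{\kappa_0}$ equals $\jxi^{1/\theta}$ if $\theta=\theta_*$, and is $o(\jxi^{1/\theta})$ otherwise. Likewise, $Y^{1/s}$ equals $\jxi^{1/\theta}$ if $s=(p-1)\theta$, and is $o(\jxi^{1/\theta})$ otherwise. Let $C_*=2\max\{C_bC_{\kappa_0},C_1C_{1/s}\}$. For $\ell$ as in the statement and $\varepsilon$ small, we get
\[
\Theta\in\SG_\mu(\jxi^{1/\theta}),\qquad|\Theta|\le(\ell/2-\varepsilon)\jxi^{1/\theta}+C .
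\]
By Lemma \ref{lem2}, Proposition \ref{prop4} applies with $\rho^+=\rho$ and $\rho^-=(\rho_1-\ell,\rho_2)$. It gives existence, the estimate, and uniqueness in $C([0,T];H^m_{\rho;s,\theta})$. Since $\rho\in\R^2$ is arbitrary, uniqueness holds in every space of the scale.

For data in $\Sigma^\theta_s$ we may take $\rho_2$, and then $\rho_1-\ell$, as large as we wish, and the corresponding solutions coincide. For data in $\mathcal S^\theta_s$ and $\theta<\theta_*$, we first decrease $\rho_2>0$ so that $C_*\rho_2<\rho_1$, and then take $\ell<\rho_1$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec8}

We test the equation on wave packets of frequency $N$, which travel a distance of order $N^{p-1}$. The same localization underlies \cite{Dr,AACnec,CM}; for $P_\pm$ the computation is explicit.

Let $\phi=\jx^{1-\sigma}$, $a(\xi)=\sum_j\xi_j^p$ and $U(t)=e^{-ita(D)}$. By Leibniz's rule, $P_\pm-D_t-a(D)$ is a differential operator of order $p-1$ with coefficients in $\SG_1(\jx^{-\sigma})$. So (A) and (B$'$) hold. Put
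\[
\widehat\psi(\xi)=\chi(|\xi|),\qquad\psi_N=e^{iNx_1}\psi,\qquad L_N=N^{(p-1)(1-\sigma)}\ge N^{1/\bar\theta},
\]
for positive integers $N$. The $\psi_N$ are mutually orthogonal. We shall use the elementary inequalities
\begin{equation}\label{elem}
|\partial^\alpha e^{\pm\phi}|\le C^{|\alpha|+1}\alpha!\,e^{\pm\phi},\qquad N^k\le A^kk!^{\vartheta}\exp\big(\vartheta(N/A)^{1/\vartheta}\big),
\end{equation}
valid for $A>0$ and $\vartheta\ge1$. For each $\mu>1$ we have $|\partial^\alpha\psi_N|\le C^{|\alpha|+1}N^{|\alpha|}e^{-c|x|^{1/\mu}}$. So \eqref{elem} shows that, for all $\mu>1$, $\vartheta\ge1$ and $\varepsilon>0$,
\begin{equation}\label{pack1}
\{e^{-\varepsilon N^{1/\vartheta}}e^\phi\psi_N\}_{N\ge1}\ \text{ is bounded in }\mathcal S^\vartheta_\mu .
\end{equation}

\begin{lemma}\label{lem4}
There are $c>0$ and $N_0$ such that $\{e^{2cL_N}e^{-\phi}U(\pm T)\psi_N\}_{N\ge N_0}$ is bounded in $\mathcal S^{\bar\theta}_{s_*}$.
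\end{lemma}

\begin{proof}
The function
\[
\partial^\alpha U(\pm T)\psi_N(x)=(2\pi)^{-n}\int e^{i(x\cdot\xi\mp Ta(\xi))}(i\xi)^\alpha\,\widehat\psi(\xi_1-N,\xi_2,\dots,\xi_n)\,d\xi
\]
is bounded by $C^{|\alpha|+1}N^{|\alpha|}$. Let $|x|\le c_1N^{p-1}$, with $c_1$ small and $N$ large. On the complex disc $|\xi_1-N|<1$, the derivative of
\[
\xi_1\mapsto N^{1-p}(x_1\xi_1\mp T\xi_1^p)
\]
differs from $\mp pT$ by at most $pT/2$. So this map is a uniformly analytic change of variable. It turns the integral in $\xi_1$ into the Fourier transform, at $-N^{p-1}$, of a function supported in an interval of bounded length. The $k$-th derivative of that function is at most $C^{k+|\alpha|+1}k!^{s_*}N^{|\alpha|}$. Since $N^{(p-1)/s_*}=L_N$, the integral is at most $C^{|\alpha|+1}N^{|\alpha|}e^{-3cL_N}$ for some $c>0$.

For $|x|\ge c_1N^{p-1}$ we have $e^{-3cL_N}e^{\phi/2}\ge1$, if $c$ is small. Hence, for all $x$,
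\[
|\partial^\alpha U(\pm T)\psi_N|\le C^{|\alpha|+1}N^{|\alpha|}e^{-3cL_N}e^{\phi/2}.
\]
We conclude by \eqref{elem}, with $\vartheta=\bar\theta$ and $A$ large, and by Leibniz's rule.
\end{proof}

Suppose that $u\in C([0,T];H^m_{\rho;s,\theta})$ solves $P_\pm u=0$. Then $w=e^{\mp\phi}u$ solves $(D_t+a(D))w=0$. The map $t\mapsto U(t)\psi_N$ is of class $C^1$ with values in $\Sigma^{d'}_{d'}$ for every $d'>1$. Therefore
\begin{equation}\label{pair}
\big(w(t),U(t-\tau)\psi_N\big)\ \text{ does not depend on }t,\text{ for each fixed }\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) By Lemma \ref{lem4}, the series
\[
g=\sum_{N\ge N_0}e^{cL_N}e^{-\phi}U(-T)\psi_N
\]
converges in $\mathcal S^{\bar\theta}_{s_*}$. If $u$ were a solution, \eqref{pair} with $\tau=T$ would give
\[
(u(T),e^\phi\psi_N)=(g,e^\phi U(-T)\psi_N)=e^{cL_N}\|\psi\|_{L^2}^2 .
\]
Choose $\bar\theta<\vartheta<\theta$ and $1<\mu<s$. Then $u(T)\in(\mathcal S^\vartheta_\mu)'$, so by \eqref{pack1} the left-hand side is $O(e^{N^{1/\vartheta}})$. This is impossible, because $N^{1/\vartheta}=o(L_N)$.

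(ii) By \eqref{pack1} with $\vartheta=\bar\theta$ and $\varepsilon=c/2$, the series
\[
g=\sum_{N\ge N_0}e^{-cL_N}e^\phi\psi_N
\]
converges in $\mathcal S^{\bar\theta}_\mu$ for every $\mu>1$. If $u$ were a solution, \eqref{pair} with $\tau=0$ would give
\[
(u(T),e^{-\phi}U(T)\psi_N)=(g,e^{-\phi}\psi_N)=e^{-cL_N}\|\psi\|_{L^2}^2 .
\]
Since $s>s_*$ and $\theta>\bar\theta$, we have $u(T)\in(\mathcal S^{\bar\theta}_{s_*})'$. By Lemma \ref{lem4} the left-hand side is $O(e^{-2cL_N})$, a contradiction.
\end{proof}

\begin{remark}
The datum in Theorem \ref{thm3}(i) depends on $T$. So there is no conflict with the short time results known at the critical Gevrey index for $p=2,3$, which are recalled in \cite{AACnec}.
\end{remark}

\begin{remark}
Two questions raised in \cite{AAC} remain open in part or in full. We do not know whether the solution in Theorem \ref{thm1} is unique when $s\le(p-1)d$; the weight used for (iii) then grows too fast in $\xi$ for coefficients of Gevrey order $d$. We also do not treat principal symbols which depend on $x$.
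\end{remark}

\end{document}
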